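# Efficiently Testing Equivalence in Free Bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two words represent the same element of the free band (the free idempotent semigroup) if one can be turned into the other by repeatedly replacing a factor $xx$ by $x$, or a factor $x$ by $xx$. Green and Rees characterised this equivalence in 1952. The fastest tests known so far, by Radoszewski and Rytter (2010) and by Cirpons and Mitchell (2023), take $O(\sigma n)$ time for words of total length $n$ over $\sigma$ letters, which is quadratic in the worst case. We give a deterministic $O(n)$-time algorithm for integer alphabets of any size. Within the same time we compute the unique shortest word equivalent to a given word. Over general ordered alphabets we obtain the optimal bound $O(n\log\sigma)$.

Our approach resembles the Simon-Tree method, with which Gawrychowski, Kosche, Koß, Manea and Siemer obtained a linear-time algorithm for Simon's congruence. A right-to-left scan first removes all positions of one kind that do not affect the class of the word. In the remaining word, the possible repetitions form a tree of linear size. Processing this tree level by level identifies the repetitions that must be deleted.

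## 1 Introduction

A *band* is a semigroup in which every element is idempotent. Let $\approx$ be the smallest congruence on $\Sigma^*$ such that $xx\approx x$ for all words $x$. The quotient $\Sigma^+/{\approx}$ is the *free band* over $\Sigma$. Thus $u\approx v$ means that the identity $u=v$ holds for every associative and idempotent operation.

This congruence is a classical topic in combinatorics on words [9, Chapter 2] and a basic case of the Burnside problem for semigroups. There are infinitely many square-free words over three letters, yet every finitely generated free band is finite [7]. In particular, deleting squares does not suffice to test equivalence. For instance, $\mathtt{abcbabc}$ and $\mathtt{abc}$ are square-free and equivalent. Every class does, however, contain a unique shortest word. This leads to a decision problem and an optimisation problem.

**Problem 1 (BandEq).** Given two words $u$ and $v$ of total length $n$, decide whether $u\approx v$.

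**Problem 2 (BandMin).** Given a word $w$ of length $n$, compute the shortest word equivalent to $w$.

We use the Word RAM with memory words of $\Theta(\log n)$ bits. Each letter fits in one memory word, so after radix sorting we may assume that the letters lie in $\{1,\ldots,n\}$. The number $\sigma$ of distinct letters is not restricted. General ordered alphabets are treated in Appendix A.

The theorem of Green and Rees [7] decides BandEq by recursion on a prefix and a suffix with fewer distinct letters. Siekmann and Szabó [12] gave a terminating and confluent rewriting system for $\approx$, consisting of the rules

$$xx\to x\qquad\text{and}\qquad xyz\to xz\quad\text{if }\operatorname{alph}(y)\subseteq\operatorname{alph}(x)=\operatorname{alph}(z).$$

Here $\operatorname{alph}(x)$ is the set of letters of $x$. The irreducible words are the shortest representatives, which were also studied by Neto and Sezinando [10].

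Radoszewski and Rytter [11] reduced BandEq to the equivalence of acyclic automata and solved it in $O(\sigma n)$ time. Cirpons and Mitchell [4] represented the elements of the free band by transducers. They obtained another $O(\sigma n)$-time test, as well as polynomial-time algorithms for multiplication and for BandMin.

These two approaches process the factors met in the Green–Rees recursion one by one. For a word of $n$ distinct letters, the recursion meets all $n(n+1)/2$ nonempty factors, and they are pairwise inequivalent. To our knowledge, it has remained open whether either problem can be solved in subquadratic time over unrestricted alphabets.

A similar dependence on the alphabet long persisted for Simon's congruence $\sim_k$, which relates words with the same subsequences of length at most $k$. Gawrychowski et al. [6] found a linear-time algorithm for the largest $k$ with $u\sim_k v$. Their key idea is to replace the automata by a linear-size tree of nested intervals, the *Simon-Tree*. They build it from right to left, comparing the next occurrence of each letter with the borders stored on a single branch, and then process it level by level.

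**Our results.** We solve BandMin, and hence BandEq, in deterministic $O(n)$ time and space. This settles the time complexity of both problems. The algorithm has one phase for each Siekmann–Szabó rule.

First, we show that all applications of the second rule can be made simultaneously, and that no new ones arise afterwards. We locate them by a scan resembling the Simon-Tree construction.

Second, we remove squares. The difficulty is that deleting a square can create a longer one. We therefore identify in advance all the factors that might become squares, which we call *twins*. Their right halves form a tree of nested intervals, the *Twin-Tree*. Going through the twins in order of alphabet size, we test each one in time proportional to the size of its node in this tree.

We use a next-occurrence array and level-by-level processing as in [6], but do not use any theorem of that paper. The rewriting rules and the uniqueness of normal forms are due to [12]. Naming nodes level by level is the technique of the tree isomorphism algorithm in [1]. The main new ingredients are Lemmas 5, 11 and 14 and the algorithms based on them.

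Section 2 collects the basic notions. Section 3 presents the first phase. Section 4 develops the Twin-Tree, and Section 5 uses it to prove the main result. Section 6 lists further questions.

## 2 Preliminaries

We write $[i:j]=\{i,\ldots,j\}$ and $w[i:j]=w[i]\cdots w[j]$. Both are empty if $j<i$. The *interior* of $[i:j]$ is $[i+1:j-1]$. A *square* is a word $xx$ with $x$ nonempty, and a word is *square-free* if none of its factors is a square. Equivalent words have the same alphabet.

For a position $i$ of the word under consideration, $X[i]$ is the next position carrying the same letter, or $\infty$ if there is none. Similarly, $Y[i]$ is the previous such position, or $0$. Each array is computed by one linear-time scan.

For a nonempty word $w$, let $P(w)$ be its shortest prefix with alphabet $\operatorname{alph}(w)$, and let $S(w)$ be its shortest suffix with this alphabet. The last letter of $P(w)$ occurs only once in $P(w)$, and the first letter of $S(w)$ occurs only once in $S(w)$. In Hébrard's terminology [8], $P(w)$ is the first arch of $w$.

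**Theorem 1 (Green and Rees [7]; see [9, Chapter 2]).** Let $u,v$ be nonempty words. Write $P(u)=u'b$, $S(u)=cu''$, $P(v)=v'b'$ and $S(v)=c'v''$, where $b,c,b',c'$ are letters. Then $u\approx v$ if and only if $b=b'$, $c=c'$, $u'\approx v'$ and $u''\approx v''$.

**Definition 2.** A position $h$ of $w$ is *idle* if there are positions $i<h<j$ such that

$$w[h]\in\operatorname{alph}(w[i:h-1])=\operatorname{alph}(w[h+1:j]).$$

The interval $[i:j]$ is a *witness* for $h$. A word is *tight* if it has no idle position.

Factors of tight words are tight. A tight word has no factor $xyz$ with $y$ nonempty and $\operatorname{alph}(y)\subseteq\operatorname{alph}(x)=\operatorname{alph}(z)$, since the first position of $y$ would be idle.

Deleting an idle position changes neither $P$ nor $S$ of the witnessing factor. By Theorem 1, it therefore preserves the class of the word.

The next lemma is the uniqueness result of [12]. We include a short proof.

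**Lemma 3.** If $u\approx v$ and both words are tight and square-free, then $u=v$.

*Proof.* We use induction on the size of their common alphabet. The claim is clear for the empty alphabet. Otherwise, Theorem 1 and the induction hypothesis give $P(u)=P(v)=:P$ and $S(u)=S(v)=:S$.

By tightness, no position of $u$ lies between the prefix $P$ and the suffix $S$. So either $u=PS$, or these two factors overlap. In the second case, $S$ starts at the last occurrence of the letter $S[1]$ in $P$, which determines $u$. The same holds for $v$.

Hence, if $u\ne v$, one of the words is $PS$, while $P$ and $S$ overlap in the other. A nonempty suffix of $P$ is then a prefix of $S$, so $PS$ contains a square. This is a contradiction. ∎

A shortest word of a class is tight and square-free. It is therefore unique, and it is the only word of its class with these two properties. We denote the shortest word equivalent to $w$ by $\operatorname{nf}(w)$.

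We also need three standard tools.

**Lemma 4.**

1. After $O(n)$ preprocessing of an array of length $n$, the minimum and maximum of any interval can be found in $O(1)$ time.
2. The union of $O(n)$ subintervals of $[1:n]$ can be computed in $O(n)$ time.
3. After a single initialisation in $O(n)$ time, any family of nonempty sequences over $[1:2n]$ can be partitioned into groups of equal sequences in time linear in its total length.

*Proof.* For (1), see [2, 5]. For (2), count how many intervals start and end at each position, and sweep from left to right.

Part (3) is multiset discrimination [3]. Keep a table of $2n$ empty buckets. Distribute the sequences by their first entries, recording which buckets are used, and then collect and empty those buckets. Split each resulting group by the next entry in the same way, setting aside the sequences that have ended. Every entry is handled once. ∎

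## 3 Constructing the core of a word

The *core* of $w$, denoted $\operatorname{core}(w)$, is obtained by deleting all idle positions of $w$ at once. Section 3.1 shows that the core is tight and equivalent to $w$. Sections 3.2 and 3.3 show how to compute it.

### 3.1 Idle positions of a word

Deleting an idle position may destroy or create witnesses for other positions. Nevertheless, it does not change which of them are idle.

**Lemma 5.** Let $h$ be idle in $w$, and let $w'$ be obtained by deleting it, with all other positions keeping their numbers. A position $g\ne h$ is idle in $w$ if and only if it is idle in $w'$.

*Proof.* By symmetry, assume $g<h$. Let $[i:j]$ be a witness for $h$, with alphabet $B$. Suppose that $g$ has a witness $[i':j']$, with alphabet $B'$, in one of the two words. We show that $g$ is idle in both.

*Case 1: $j'<h$.* The witnessing factor is present in both words.

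*Case 2: $j'\ge h$, and $g<i$ or $j'\ge j$.* The interval $[g+1:j']$ contains $[i:h-1]$ or $[h+1:j]$. It thus contains the letter $w[h]$ at a position other than $h$. Its alphabet is the same with and without $h$, so $g$ is idle in both words.

*Case 3: $i\le g<h\le j'<j$.* Since $[g+1:j']\subseteq[i:j]$, we have $B'\subseteq B$. Put $i''=\min(i,i')$. Then

$$\operatorname{alph}(w[i'':g-1])=B'\cup\operatorname{alph}(w[i:g-1])\subseteq B.$$

All letters of $w[g:h-1]$ lie in $B'$. The displayed set therefore contains $\operatorname{alph}(w[i:h-1])=B$, and so equals $B$.

The interval $[g+1:j]$ lies in $[i:j]$ and contains $[h+1:j]$. Its alphabet is $B$, with or without $h$. As $w[g]\in B$, the interval $[i'':j]$ is a witness for $g$ in both words. ∎

**Corollary 6.** The word $\operatorname{core}(w)$ is tight and equivalent to $w$.

*Proof.* Delete the idle positions of $w$ one at a time. By Lemma 5, each is still idle when it is deleted, and no other position ever becomes idle. ∎

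### 3.2 Blocks and gaps

Fix a suffix $w[i:n]$. Its *borders* are the positions of the first occurrences of its letters, together with $n+1$. A *block* extends from one border to the position just before the next border. For the last position $r$ of a block, define

$$z(i,r)=\min\{j\in[i:r]\mid X[j]>r\}.$$

If $[e:r]$ is a block, then

$$P(w[i:r])=w[i:e]\qquad\text{and}\qquad S(w[i:r])=w[z(i,r):r].$$

In the terminology of [6], our blocks are the $1$-blocks of the mirror image of $w[i:n]$. The position $z(i,r)$ ends the leftmost node on level $1$ of the Simon-Tree of $w[i:r]$.

When $X[i]\ne\infty$, let $[e_i:r_i]$ be the block of $w[i:n]$ containing $X[i]$. The *gap of $i$* is the possibly empty interval

$$G_i=[e_i+1:z(i,r_i)-1].$$

**Lemma 7.** The set of idle positions of $w$ is the union of the gaps $G_i$.

*Proof.* A position of $G_i$ lies strictly between the prefix $P(w[i:r_i])$ and the suffix $S(w[i:r_i])$. So $[i:r_i]$ is a witness for it.

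Conversely, let $h$ have a witness $[i:j]$ with alphabet $B$. Increase $i$ as long as $w[i:h-1]$ retains the alphabet $B$. Then $w[i]$ occurs only once in $w[i:h-1]$. It also occurs in $w[h+1:j]$, so $h\le X[i]\le j$.

It follows that $\operatorname{alph}(w[i:X[i]])=B$, and that $w[i:r_i]$ is the longest prefix of $w[i:n]$ with alphabet $B$. In particular, $r_i\ge j$. Both $w[i:h-1]$ and $w[h+1:r_i]$ have alphabet $B$, which gives $e_i<h<z(i,r_i)$. ∎

### 3.3 Core construction

**Algorithm description.** We read $w$ from right to left and keep the borders in a sorted doubly linked list $F$, with direct access by position. Prepending $w[i]$ creates the border $i$ and removes the border $X[i]$, if that position exists.

The values $z(i,r)$ are kept on a stack. It plays the role of the leftmost branch in the Simon-Tree construction: we discard entries until a comparison between a next occurrence and a block end succeeds, and then add one entry.

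```
Algorithm 1: computing core(w)

F := the list containing only n+1;  the stack is empty
for i := n downto 1 do
    insert i at the front of F
    if X[i] ≠ ∞ then
        e := predecessor of X[i] in F
        r := (successor of X[i] in F) − 1
        remove X[i] from F
        while X[top] ≤ r do pop
        report the interval [e+1 : top−1]
    push i
delete from w all positions in the reported intervals
```

**Algorithm analysis.** One iteration may pop many entries, but every position is pushed only once.

**Theorem 8.** Algorithm 1 computes $\operatorname{core}(w)$ in $O(n)$ time.

*Proof.* We show that the following invariant holds after iteration $i$.

- The list $F$ consists of the borders of $w[i:n]$.
- The stack holds positions from $[i:n]$, increasing from top to bottom.
- The stack contains $z(i,r')$ for every block end $r'$ of $w[i:n]$.

The first two properties are immediate. If $X[i]=\infty$, then $z(i,r')=i$ for all block ends $r'$, so pushing $i$ establishes the third.

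Suppose $X[i]\ne\infty$. The algorithm sets $e=e_i$ and $r=r_i$. For a block end $r'<r$ of $w[i:n]$, we have $r'<X[i]$ and hence $z(i,r')=i$. A block end $r'\ge r$ is also a block end of $w[i+1:n]$, and $z(i,r')=z(i+1,r')$ because $X[i]\le r'$.

In particular, $z(i,r)$ is already on the stack. Every entry $j$ above it satisfies $X[j]\le r$, so the while-loop stops exactly at $z(i,r)$. The reported interval is therefore $G_i$. For $r'\ge r$ we have $z(i,r')\ge z(i,r)$, so none of these values is popped. Pushing $i$ restores the invariant.

Correctness follows from Lemma 7. There are $O(n)$ list and stack operations, and the final deletion takes linear time by Lemma 4(2). ∎

## 4 The Twin-Tree of a tight word

Throughout this section, $t$ is a tight word. We describe the factors of $t$ that are squares or may become squares after other squares have been deleted.

### 4.1 Twins

**Definition 9.** A *twin* of $t$ is a triple of positions $C=(i,m,j)$, with $i\le m<j$, whose *left half* $t[i:m]$ and *right half* $t[m+1:j]$ satisfy two conditions.

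- They have the same alphabet, the same first letter and the same last letter.
- In each half, the first letter occurs only once and the last letter occurs only once.

We call $m$ the *centre* of $C$ and $j$ its *end*. The *level* of $C$ is the size of its alphabet. The twin is *redundant* if its halves are equivalent.

We identify a twin and its halves with the intervals they occupy. The centre determines the twin, since $i=Y[m+1]$ and $j=X[m]$. The definition refers only to $t[i:j]$, so the twins of a factor of $t$ are exactly the twins of $t$ contained in that factor.

**Lemma 10.** Every occurrence of a square $xx$ in $t$ is a redundant twin with halves $x$ and $x$.

*Proof.* If the last letter of $x$ occurred twice in $x$, the last position of the first copy would be idle. If the first letter occurred twice, the first position of the second copy would be idle. ∎

Tightness restricts the ways in which twins can overlap.

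**Lemma 11.** Let $C=(i,m,j)$ and $C'=(i',m',j')$ be distinct twins of $t$.

1. If $C'$ contains the positions $m$ and $m+1$, then $C$ lies in the interior of one half of $C'$ and has smaller level than $C'$.
2. If $m=j'$, then $C$ has smaller level than $C'$.

*Proof.* (1) The centres differ. By left-right symmetry, we may assume $m'<m<j'$. Let $B'$ be the alphabet of $C'$. The letter $t[m+1]$ occurs in the left half of $C'$, so $i=Y[m+1]\ge i'$. The left half of $C$ thus lies in $C'$, and all letters of $C$ belong to $B'$.

Suppose $i\le m'+1$. The letter $t[m'+1]$ then occurs in the left half of $C$, and hence also in its right half. So $t[m'+2:\max(j,j')]$ has alphabet exactly $B'$. Since $t[i':m']$ has this alphabet too, position $m'+1$ is idle. This contradicts tightness, and we conclude that $i>m'+1$.

The letter $t[j']$ occurs only once in the right half of $C'$. It is therefore absent from $t[i:m]$, and consequently from $t[m+1:j]$. As $m+1\le j'$, this forces $j<j'$. Hence $C$ lies in the interior of the right half of $C'$ and misses the letter $t[j']$.

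(2) We have $t[m']=t[j']=t[m]$, and this letter occurs only once in $t[i:m]$. Thus $i\ge m'+1$. If $i=m'+1$, the three consecutive factors $t[i':m']$, $t[m'+1:m]$ and $t[m+1:j]$ have the same alphabet, contradicting tightness. So the left half of $C$ is a proper suffix of the right half of $C'$, and it misses the letter $t[m'+1]$. ∎

### 4.2 Twin-Tree definition

Suppose that the right halves of two distinct twins $C$ and $C'$ intersect, with $m'<m$. Then both $m$ and $m+1$ lie in the right half of $C'$. By Lemma 11(1), all of $C$ lies in the interior of that half. In particular, any two right halves are disjoint or nested.

**Definition 12.** The *Twin-Tree* of $t$ has the root $[1:|t|]$. Its other nodes are the right halves of the twins of $t$. The parent of a node is the smallest node properly containing it. The *own positions* of a node are those of its positions that lie in none of its children.

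The tree has at most $|t|$ nodes when $t$ is nonempty. Every position is an own position of exactly one node.

**An example.** Consider the word

$$w=\mathtt{e\,abcd\,acbd\,f\;a\;e\,abbcd\,accbd\,f}.$$

Its only idle position is $11$, so its core is

$$t=\mathtt{e\,abcd\,acbd\,f\;e\,abbcd\,accbd\,f}.$$

The word $t$ has five twins.

| Twin | Left half | Right half | Level | Node | Parent | Redundant |
|---|---|---|---|---|---|---|
| $(13,13,14)$ | `b` | `b` | 1 | $[14:14]$ | $[11:22]$ | yes |
| $(18,18,19)$ | `c` | `c` | 1 | $[19:19]$ | $[17:21]$ | yes |
| $(2,5,9)$ | `abcd` | `acbd` | 4 | $[6:9]$ | root | no |
| $(12,16,21)$ | `abbcd` | `accbd` | 4 | $[17:21]$ | $[11:22]$ | no |
| $(1,10,22)$ | `eabcdacbdf` | `eabbcdaccbdf` | 6 | $[11:22]$ | root | yes |

The last twin is not a square, but it becomes one once $\mathtt{bb}$ and $\mathtt{cc}$ are shortened. We obtain $\operatorname{nf}(w)=\mathtt{eabcdacbdf}$.

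### 4.3 From the Twin-Tree to the normal form

**Definition 13.** For a tight word $t$, the word $\operatorname{red}(t)$ is obtained by deleting every position that lies in the right half of a redundant twin.

The sequence $\operatorname{code}(t)$ is obtained by reading the own positions and the children of the root from left to right:

- an own position contributes its letter;
- a child whose twin is redundant contributes nothing;
- any other child, spelling a word $y$, contributes one symbol $\langle y\rangle$, which stands for the $\approx$-class of $y$.

Class symbols are distinct from letters.

In the example, both halves of the last twin have the code $\mathtt{e},\mathtt{a},\mathtt{b},\mathtt{c},\mathtt{d},\langle\mathtt{acbd}\rangle,\mathtt{f}$.

The next lemma shows that shortening a square removes one subtree of the Twin-Tree and preserves the rest.

**Lemma 14.** Let $t=pxxq$ be tight, with $x$ nonempty, and let $t'=pxq$. Then $t'$ is tight, $\operatorname{red}(t')=\operatorname{red}(t)$ and $\operatorname{code}(t')=\operatorname{code}(t)$.

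*Proof.* Suppose that $t'$ has an idle position. Its witness lies neither in $px$ nor in $xq$, since these are factors of $t$. So the witness contains the displayed occurrence of $x$. Doubling $x$ inserts only letters from the alphabet of the witness, and the position stays idle. This contradicts the tightness of $t$. Hence $t'$ is tight.

We view $t'$ as $t$ with the second copy of $x$ deleted. By Lemma 10, the displayed square is a redundant twin $D$. Call a twin of $t$ *lost* if it is $D$ or lies in the second copy of $x$. In each of $t$ and $t'$, consider three mutually exclusive kinds of twins:

- (a) twins contained in the prefix $px$;
- (b) twins contained in the suffix $xq$ whose right half lies in $q$;
- (c) twins containing the displayed factor ($xx$ in $t$, and $x$ in $t'$) in the interior of one half.

*Every twin $C$ of $t$ that is not lost is of one of these kinds.* Let $m$ be its centre. If $m$ and $m+1$ both lie in $D$, then $C$ lies in one copy of $x$ by Lemma 11(1). This must be the first copy, so $C$ is of kind (a).

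Otherwise, $D$ lies entirely after position $m$ or entirely before position $m+1$. Suppose that it lies after $m$ and that $C$ is not of kind (a). The right half of $C$ then contains the first copy of $x$ and the first position of the second copy. It cannot start where the first copy starts, because its first letter would occur twice. It cannot end in the second copy, because its last letter would occur twice. So $C$ is of kind (c).

If $D$ lies before $m+1$, the right half of $C$ lies in $q$. The mirrored argument, applied to the left half, shows that $C$ is of kind (b) or (c).

*Every twin $C$ of $t'$ is of one of these kinds.* Assume that $C$ is not of kind (a), so it ends in $q$. If it lies in $xq$, it is also a twin in the suffix $xq$ of $t$. There it is not contained in $D$. By Lemma 11(1), its right half cannot start in the second copy of $x$. So it is of kind (b).

The remaining case is that $C$ starts in $p$ and ends in $q$. Let $\ell$ and $r$ be its halves. If $C$ is not of kind (c), its centre splits the displayed $x$ as $x_1x_2$, where one part may be empty. Then $t$ contains the factor $\ell\,x_2x_1\,r$. The word $x_2x_1$ is nonempty and its letters belong to $\operatorname{alph}(\ell)=\operatorname{alph}(r)$. This contradicts tightness.

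*The correspondence.* The twins of kinds (a) and (b) are the same in both words. Those of kind (c) correspond by replacing $x$ with $xx$ or conversely. Indeed, such a replacement in the interior of a half preserves its alphabet, its first and last letters, and their uniqueness.

We thus have a bijection between the twins of $t'$ and the twins of $t$ that are not lost. Corresponding halves are equivalent, so redundancy is preserved. Corresponding right halves occupy the same positions, apart from positions of the deleted copy.

Consequently, the Twin-Tree of $t'$ is the Twin-Tree of $t$ without the subtree rooted at the right half of $D$. Every remaining node keeps its own positions and its class, and its twin keeps its redundancy status. Since $D$ is redundant, both $\operatorname{red}$ and $\operatorname{code}$ are unchanged. ∎

**Corollary 15.** Let $f$ and $g$ be nonempty tight words. Then:

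1. $\operatorname{red}(f)=\operatorname{nf}(f)$;
2. $f\approx g$ if and only if $\operatorname{code}(f)=\operatorname{code}(g)$.

*Proof.* Shorten squares in $f$ until none remains. By Lemma 14, all intermediate words are tight, so the final word is $\operatorname{nf}(f)$. The same lemma gives

$$\operatorname{red}(f)=\operatorname{red}(\operatorname{nf}(f))\qquad\text{and}\qquad\operatorname{code}(f)=\operatorname{code}(\operatorname{nf}(f)).$$

The word $\operatorname{nf}(f)$ has no redundant twin: its halves would be equal by Lemma 3, and would form a square. This proves (1). The second displayed equality shows that equivalent words have equal codes.

For the converse, delete from $f$ those children of the root whose twins are redundant, proceeding from right to left. Each twin is still intact when its right half is deleted, so the class of the word is preserved. The class of $f$ is therefore the product of the entries of $\operatorname{code}(f)$, with each letter standing for its class. ∎

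## 5 Efficiently finding the redundant twins and solving BandMin

Let $t$ be a nonempty tight word of length at most $n$, with letters in $[1:n]$. By Corollary 15(1), it remains to find its redundant twins. We do this by comparing the codes of their halves. Left halves may overlap heavily, so we charge all the work to the right halves.

### 5.1 Technical tools

**Lemma 16.** The twins of $t$ and their levels can be computed in $O(n)$ time. The codes of all right halves have total length at most $2n$.

*Proof.* For a potential centre $m<|t|$, put $i=Y[m+1]$ and $j=X[m]$. Discard $m$ if $i=0$ or $j=\infty$. Otherwise $t[i:m]$ and $t[m+1:j]$ have the same first letter and the same last letter. The first letter is unique in $t[i:m]$, and the last letter is unique in $t[m+1:j]$.

The two remaining uniqueness conditions are $Y[m]<i$ and $X[m+1]>j$. The two alphabets are equal if and only if

$$\max_{i\le h\le m}X[h]\le j\qquad\text{and}\qquad\min_{m<h\le j}Y[h]\ge i.$$

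By Lemma 4(1), each centre is tested in constant time. We store the twins in an array indexed by their centres.

Let $y$ be a right half. By Section 4.2, the twin of every descendant of $y$ lies entirely in $y$. So the Twin-Tree of the word $y$ is the subtree rooted at $y$. Moreover, the first occurrence of a letter in $y$ cannot lie in a child, since that child is preceded within $y$ by a left half with the same alphabet.

The level of the twin of $y$ is therefore the number of distinct letters at the own positions of $y$. We count them by scanning $y$, jumping over each child, and marking the letters in a shared array with the identifier of $y$.

Both the cost of this scan and the length of $\operatorname{code}(y)$ are bounded, the former up to a constant factor, by the number of own positions plus the number of children of $y$. These numbers sum to at most $2n$ over all nodes. ∎

### 5.2 Redundancy testing algorithm

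**Data structures and preprocessing.** We compute the twins and sort them by level using bucket sort. Once a level is completed, each of its twins $C$ stores the following information.

- A flag says whether $C$ is redundant.
- An integer $\operatorname{name}(C)\in[n+1:2n]$ represents the class of its right half. Two twins have the same name exactly when their right halves are equivalent.
- If $C$ is redundant and has end $j$, it stores a position $\operatorname{after}(C)$. This is $\operatorname{after}(C_1)$ if a redundant twin $C_1$ has centre $j$, and it is $j+1$ otherwise.

The last pointer lets us jump over a whole run of adjacent right halves of redundant twins. It is needed because these halves contribute no entry to a code.

```
Algorithm 2: reading the code of a half t[l:r]

output t[l];  h := l+1
while h ≤ r do
    if no twin has centre h−1 then
        output t[h];  h := h+1
    else
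        let C be the twin with centre h−1
        if C is redundant then  h := after(C)
        else  output name(C);  h := (end of C) + 1
```

**Lemma 17.** Let $f=t[l:r]$ be a half of a twin of level $k$, and suppose that all smaller levels are completed. Algorithm 2 outputs $\operatorname{code}(f)$, with classes represented by their names, and spends $O(1)$ time per entry.

*Proof.* By Lemma 11(1), every twin with centre in $[l:r-1]$ lies in the interior of $f$ and has level smaller than $k$. These are exactly the twins of $f$, and their stored information is available. In particular, $l$ and $r$ are own positions of the root of the Twin-Tree of $f$.

At the start of every iteration, $h$ is an own position of this root or the first position of one of its children. The second case occurs exactly when some twin has centre $h-1$. The algorithm outputs the entry prescribed by Definition 13 and moves past the position or the child.

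If the child's twin is redundant, the pointer $\operatorname{after}$ also skips the directly following children with redundant twins. It does not leave $f$, since all these children lie in the interior of $f$. By the definition of the pointer, the next iteration outputs an entry. So at most two iterations are needed per entry. ∎

**The main algorithm.** We consider the levels $k=1,\ldots,n$ in increasing order. For each twin $C$ of level $k$, we perform three steps.

1. Run Algorithm 2 on the right half of $C$ and store its code. Let $d$ be the length of this code.
2. Run Algorithm 2 on the left half, stopping after at most $d+1$ entries. Mark $C$ as redundant exactly when the two codes agree.
3. If $C$ is redundant, compute $\operatorname{after}(C)$ from its definition.

We then group the stored codes of level $k$ using Lemma 4(3). Each group receives a new name, which is assigned to all its twins. This completes level $k$.

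### 5.3 Main result

**Theorem 18.** The redundant twins of a tight word of length at most $n$ over $[1:n]$ can be found in $O(n)$ time.

*Proof.* **Correctness.** We use induction on the level. Lemma 17 shows that the codes read on level $k$ are correct. The halves are tight, so step 2 decides redundancy correctly by Corollary 15(2).

In step 3, a twin whose centre is the end of $C$ has smaller level by Lemma 11(2). Its information is therefore already available.

By Corollary 15(2), two right halves of level $k$ receive the same name exactly when they are equivalent. Right halves of different levels have different alphabets and are inequivalent, so using new names on each level is correct. Fewer than $n$ names are needed.

**Complexity.** The preprocessing takes $O(n)$ time by Lemma 16. A twin whose right half has a code of length $d$ costs $O(d)$ time in steps 1–3, by Lemma 17. It contributes another $O(d)$ to the grouping. These lengths sum to at most $2n$ by Lemma 16. ∎

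Combining the two phases gives our main result.

**Theorem 19.** BandMin and BandEq can be solved deterministically in $O(n)$ time and space, regardless of the number of distinct letters.

*Proof.* The empty word is its own normal form. For a nonempty word $w$, compute $t=\operatorname{core}(w)$ by Theorem 8. By Corollary 6, $t$ is tight and equivalent to $w$. Find its redundant twins by Theorem 18 and delete their right halves using Lemma 4(2). By Corollary 15(1), the result is

$$\operatorname{red}(t)=\operatorname{nf}(t)=\operatorname{nf}(w).$$

This solves BandMin. To solve BandEq, compute $\operatorname{nf}(u)$ and $\operatorname{nf}(v)$ and compare them letter by letter. ∎

## 6 Conclusions and future work

We have shown that equality and shortest representatives in free bands can be computed in optimal time, uniformly in the number of generators. It follows that two elements given by their shortest representatives can be multiplied in linear time. By Lemma 4(3), any collection of words can also be partitioned into $\approx$-classes in time linear in its total size.

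Two related questions are not answered here. When $u\not\approx v$, the identity $u=v$ defines a proper variety of bands. Can this variety be identified in linear time? This would be the counterpart, for bands, of finding the largest $k$ with $u\sim_k v$. Also, our algorithm is offline. It would be interesting to maintain the normal form in constant amortised time while letters are added at both ends of the word.

## A Computational model

Suppose that the letters come from an arbitrary ordered set and can only be compared. Let $\sigma\ge2$ be the number of distinct letters in the input. A balanced search tree renames them to $[1:\sigma]$ in $O(n\log\sigma)$ time. Theorem 19 then solves both problems in $O(n)$ further time.

The standard convexity argument for comparison trees gives a matching lower bound. Let $2\le\sigma\le n/4$, take rational numbers as letters, and let $x$ be the word $1\,2\cdots\sigma$. For a word $y$ of length $n-3\sigma$, Theorem 1 gives

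$$xyx\approx x\iff\operatorname{alph}(y)\subseteq[1:\sigma].$$

There are $\sigma^{|y|}$ positive instances of this form. In a deterministic comparison tree, the vectors $y$ reaching a given leaf form a convex set. If two distinct positive instances reached the same leaf, the segment between them would contain a rational vector with a non-integer coordinate. That negative instance would be accepted too.

The tree therefore has at least $\sigma^{|y|}$ leaves. Since each comparison has three outcomes, its depth is at least $|y|\log_3\sigma=\Omega(n\log\sigma)$. The bound also holds for BandMin, because BandEq reduces to two normal-form computations and $O(n)$ further comparisons.
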